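# Tilting-completion for tame algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a tame algebra of rank $n$. We show that the indecomposable summands of a pre-tilting $A$-module are linearly independent in $K_0(\operatorname{proj}A)$, and that a pre-tilting module with $n$ summands is tilting. Thus the rank question, which has a negative answer in general, has a positive answer for every tame algebra. More precisely, a pre-tilting module without a complement is Ext-orthogonal to a one-parameter family of modules whose class is independent of the classes of its summands. It follows that every almost-tilting module over a derived tame algebra is partial-tilting. The main tool is the Euler form of a hereditary exact structure on the module category.

## Introduction

Tilting modules go back to Brenner and Butler [BB80] and to Happel and Ringel [HR82]. We use the version of arbitrary finite projective dimension, due to Miyashita [M86] and Happel [H87]. A finite-dimensional module $T$ over a finite-dimensional algebra $A$ is *tilting* if

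- (T1) $\operatorname{pd}T<\infty$;
- (T2) $\operatorname{Ext}^i_A(T,T)=0$ for all $i>0$;
- (T3) $A$ has a finite coresolution by modules in $\operatorname{add}T$.

Following [C24], we call $T$ *pre-tilting* if it satisfies (T1) and (T2), and *partial-tilting* if it is a direct summand of a tilting module. We write $|T|$ for the number of non-isomorphic indecomposable summands of $T$, and call $n=|A|$ the *rank* of $A$. A pre-tilting module with $n-1$ summands is *almost-tilting*. A tilting module has exactly $n$ summands, which leads to the following question.

**(Cm): Is every pre-tilting module with $m$ summands partial-tilting?**

The case (Cn) is the *rank question*: can a tilting module be recognized by counting its summands? Closely related are Happel's boundedness conjecture [H95], that a self-orthogonal module has at most $n$ summands, and Enomoto's conjecture [E23], that one with $n$ summands is Wakamatsu tilting.

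Completion is always possible in projective dimension at most one, by Bongartz [B81], and over representation-finite algebras, by Rickard and Schofield [RS89]. A criterion in terms of contravariant finiteness is given in [CHU94], and infinitely generated complements are studied in [AC02]. Rickard and Schofield also found a counterexample with $n=3$ and $m=1$.

Using surface models, Chang [C24] proved (Cn) and (Cn−1) for gentle algebras, and showed that (Cm) fails in that class whenever $1\le m\le n-2$. Chang and Tang [CT26] then showed that (Cn) and (Cn−1) both fail for general algebras. Their examples come from Krah's phantom category [Kr24], through an observation of Kalck [Ka23].

Representation-finite algebras and gentle algebras are tame. We show that tameness alone suffices for the rank question.

**Theorem** (Theorem 2.10). *Let $A$ be a tame algebra of rank $n$ over an algebraically closed field, and let $T$ be a pre-tilting $A$-module.*

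1. *The classes of the non-isomorphic indecomposable summands of $T$ are linearly independent in $K_0(\operatorname{proj}A)$. In particular $|T|\le n$.*
2. *If $T$ is not partial-tilting, there is a one-parameter family of indecomposable modules $H_\lambda$ with $\operatorname{pd}H_\lambda\le\operatorname{pd}T$ such that*
$$\operatorname{Ext}^{>0}_A(T\oplus H_\lambda,\,T\oplus H_\mu)=0\quad\text{for general }(\lambda,\mu).$$
*The class of $H_\lambda$ is linearly independent of the classes in (1).*
3. *If $|T|=n$, then $T$ is tilting.*

In particular, the conjectures of Happel and Enomoto hold for tame algebras of finite global dimension. We also obtain (Cn−1) for all derived tame algebras (Corollary 2.11), which contains the existence part of the main theorem of [C24]. We do not settle (Cn−1) for all tame algebras. We show that a counterexample would need a family as in (2) of projective dimension at least two.

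A general tame algebra has no surface model. We use instead the recent theorem of Chen, Chen, Wen and Xia [CCWX26] that its representation dimension is at most three. This gives a hereditary exact structure on $\operatorname{mod}A$, with an Euler form on a lattice of finite rank.

The proof then has two parts. First, when completion fails, we construct a sequence of bricks of growing dimension and show that its limit in this lattice produces a one-parameter family. Second, we compute the right radical of the Euler form on the lattice of relations. We do this by bounding the left radical, which has the same dimension. The computation gives all the linear independence statements.

Section 1 sets up the exact structure and its general modules. Section 2 contains the proofs: the family is constructed in 2.2, linear independence is proved in 2.3, and the main results follow in 2.4.

## 1. Preliminaries

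The field $k$ is algebraically closed and $D=\operatorname{Hom}_k(-,k)$. Modules are right modules, finite-dimensional unless stated otherwise. We write $\hom$, $\operatorname{ext}^1$ and $\operatorname{end}$ for the dimensions of the corresponding spaces. For Auslander–Reiten theory we refer to [ARS95].

A property holds for a *general* point of an irreducible variety if it holds on a dense open subset. In a statement of the form "for each $X$ and general $H$", the open subset may depend on $X$. All conditions that we impose on algebraic families of modules are constructible.

### 1.1. Tame algebras

Throughout, $A$ is *tame*: for each $d$, the indecomposable modules of dimension $d$ occur in finitely many algebraic families of dimension at most one. This includes the representation-finite case. All modules of dimension $d$ then occur in finitely many families of dimension at most $d$. We use two theorems about tame algebras.

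**Theorem 1.1.**

1. (Crawley-Boevey [CB88, Theorem D].) *In each dimension, all but finitely many indecomposable $A$-modules $H$ satisfy $\tau H\cong H$.*
2. (Chen–Chen–Wen–Xia [CCWX26].) *There is a generator-cogenerator $N$ of $\operatorname{mod}A$ with $\operatorname{gl.dim}\operatorname{End}_A(N)\le3$.*

### 1.2. A hereditary exact structure

Fix such an $N$ and put $M=A\oplus\tau^{-1}N$. By Auslander's defect formula [ARS95, IV.4.1], a short exact sequence stays exact under $\operatorname{Hom}(-,N)$ if and only if it stays exact under $\operatorname{Hom}(M,-)$. We call such a sequence a *conflation*, and its two maps an *inflation* and a *deflation*.

The conflations form a subfunctor $\mathbb E\subseteq\operatorname{Ext}^1_A$, with relative projectives $\operatorname{add}M$ and relative injectives $\operatorname{add}N$ [AS93]. Put $e(X,Y)=\dim\mathbb E(X,Y)$. Note that $\mathbb E(-,A)=0$.

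The bound on the global dimension says that every module has relative injective dimension at most one [A71]. So the higher relative extension groups vanish, and every module $Z$ has a conflation
$$0\to M_1\to M_0\to Z\to0,\qquad M_0,M_1\in\operatorname{add}M.\tag{1.1}$$

Let $E=\operatorname{End}_A(M)$ and $\hat Z=\operatorname{Hom}_A(M,Z)$. The functor $Z\mapsto\hat Z$ is fully faithful, $\operatorname{pd}_E\hat Z\le1$, and $\operatorname{Ext}^1_E(\hat X,\hat Y)=\mathbb E(X,Y)$. We often use that $\operatorname{Ext}^1_E(\hat X,-)$ preserves surjections.

Let $K=K_0(\operatorname{add}M)$. The *class* of $Z$ is $[Z]=[M_0]-[M_1]\in K$. For $Q\in\operatorname{mod}E$, define the linear form $\theta\mapsto\theta(Q)$ on $K_{\mathbb R}$ by $[M'](Q)=\hom(\hat M',Q)$ for $M'\in\operatorname{add}M$. Then
$$[Z](Q)=\hom(\hat Z,Q)-\operatorname{ext}^1(\hat Z,Q).$$
The *Euler form* is the bilinear form on $K$ given by
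$$\chi([X],[Y])=[X](\hat Y)=\hom(X,Y)-e(X,Y).$$

Finally, put $\sigma Z=\tau_E\hat Z$, and let $\mathcal G$ be the torsion-free class of all $Q\in\operatorname{mod}E$ with $\operatorname{Hom}_E(\hat N,Q)=0$.

**Lemma 1.2.**

1. *$D\operatorname{Ext}^1_E(\hat Z,R)\cong\operatorname{Hom}_E(R,\sigma Z)$ for every $E$-module $R$, of any dimension.*
2. *$\mathcal G$ consists of the modules $\sigma Z$ with $Z\in\operatorname{mod}A$.*
3. *If $0\to M_1\to M_0\to X\to0$ is as in (1.1), then*
$$\hom(\sigma Z,\sigma X)=\hom(Z,X)-\hom(Z,M_0)+\hom(Z,M_1)=\hom(\widehat{\tau Z},\sigma X).$$

*Proof.* Part (1) is the Auslander–Reiten formula in projective dimension one. It gives $\sigma Z\in\mathcal G$, since $\mathbb E(Z,N)=0$.

Conversely, write $Q\in\mathcal G$ as the kernel of $\nu\hat\varphi:\nu\hat M_1\to\nu\hat M_0$, where $\nu$ is the Nakayama functor. The condition $\operatorname{Hom}(\hat N,Q)=0$ says that $\operatorname{Hom}(\varphi,N)$ is surjective. So $\varphi$ is an inflation and $Q=\sigma(\operatorname{Coker}\varphi)$.

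In (3), no injective module maps non-trivially to $\sigma X$. Hence $\operatorname{Hom}(\sigma Z,\sigma X)$ is $\operatorname{Hom}(Z,X)$ modulo the maps factoring through $\operatorname{add}M$. This gives the first equality. By the defect formula the middle expression equals $e(X,\tau Z)$, and (1) gives the second equality. ∎

### 1.3. General modules

A class $\theta\in K$ is *effective* if it is the class of a module $Z$. Given (1.1), the inflations form a dense open subset of $\operatorname{Hom}(M_1,M_0)$. Their cokernels form an irreducible family containing $Z$, whose general member is the *general module of class $\theta$*. It does not depend on the choice of (1.1), since a general map splits off the identity of any common summand of $M_1$ and $M_0$.

The inflations with cokernel isomorphic to $Z$ form an orbit of $\operatorname{Aut}M_1\times\operatorname{Aut}M_0$, with normal space $\mathbb E(Z,Z)$.

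An effective class is *indecomposable* if its general module is. Two effective classes are *compatible* if $e(X,Y)=0=e(Y,X)$ for a general pair of modules of these classes. By semicontinuity, it suffices to check each vanishing on one pair.

We use the canonical decomposition of Derksen and Fei [DF15]; see also [AI24]. Every effective class is uniquely a sum $\theta_1+\dots+\theta_s$ of indecomposable classes such that $\theta_i$ and $\theta_j$ are compatible for $i\ne j$. Its general module is a direct sum of general modules of the classes $\theta_i$.

The next lemma is the relative version of an argument in [GLS22, PY23].

**Lemma 1.3.** *An indecomposable class is of one of two types.*

- *Rigid: its general module is isomorphic to a fixed module $Z$ with $e(Z,Z)=0$.*
- *Band: the general orbit has codimension one, and a general pair $H,H'$ satisfies $\tau H\cong H$ and $e(H,H')=0$. Moreover $\mathbb E(H,H)$ is spanned by the almost split sequence.*

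*Consequently every effective class is compatible with itself, and distinct pairwise compatible indecomposable classes are linearly independent.*

*Proof.* Suppose that there is no dense orbit. By tameness the general orbit has codimension one, so $e(H,H)=1$. By Theorem 1.1(1), $\tau H\cong H$ for general $H$. The almost split sequence ending in $H$ is a conflation because $H\notin\operatorname{add}M$.

Suppose that $e(H,H')=1$ for a general pair. Then the spaces $\operatorname{Hom}(H,H')$ form a vector bundle near a general point of the diagonal. The identity therefore deforms to isomorphisms $H\cong H'$, which gives a dense orbit, a contradiction.

Finally, a linear relation between distinct compatible indecomposable classes would give two canonical decompositions of one class. ∎

For $Q\in\operatorname{mod}E$ and $\theta\in K_{\mathbb R}$, put
$$f_Q(\theta)=\max\{\theta(Q')\mid Q'\subseteq Q\}.$$
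This is a maximum of finitely many integral linear forms. By a theorem of Fei [F23] (see also [AI24]), for $\theta\in K$ there is $\ell>0$ such that the cokernel $C$ of a general projective presentation over $E$ of class $\ell\theta$ satisfies $\hom(C,Q)=\ell f_Q(\theta)$.

**Lemma 1.4.**

1. *If $Z$ is general of effective class $\theta$, then $\hom(\hat Z,Q)=f_Q(\theta)$.*
2. *If $\theta\in K_{\mathbb Q}$ and $f_{\hat N}(\theta)=\theta(\hat N)$, then a positive multiple of $\theta$ is effective.*

*Proof.* For (1), the general module of class $\ell\theta$ is a direct sum of $\ell$ general modules of class $\theta$, by Lemma 1.3. For (2), Fei's theorem shows that $\operatorname{Hom}(\varphi,N)$ is surjective for a general presentation $\varphi$ of some multiple of $\theta$. ∎

We also need the following dimension count.

**Lemma 1.5.** *For $Y,Q\in\mathcal G$ we have $\operatorname{ext}^1(Q,Y)\le\hom(Y,Q)+\operatorname{end}Y+\operatorname{end}Q$.*

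*Proof.* Let $b$ be the right-hand side. For a fixed module $B$, the pairs of maps forming an exact sequence $0\to Y^m\to B\to Q^m\to0$ form a variety of dimension at most
$$\hom(Y^m,B)+\operatorname{end}Q^m\le m^2b.$$
So the classes in $\operatorname{Ext}^1(Q^m,Y^m)$ with middle term $B$ form a set of dimension at most $m^2b$.

Every middle term lies in $\mathcal G$. It is therefore $\sigma Z$ for some $Z$ with $\dim Z\le cm$, where $c$ does not depend on $m$. Such modules $Z$ occur in finitely many families of dimension at most $cm$. Hence $m^2\operatorname{ext}^1(Q,Y)\le m^2b+cm$ for all $m$. ∎

## 2. Tilting modules over tame algebras

### 2.1. Injective bands and isolated bands

Fix an $A$-module $W$ and put
$$\mathcal X=\{X\in\operatorname{mod}A\mid\operatorname{Ext}^1_A(X,W)=0\}.$$
This subcategory is closed under extensions and direct summands. A *class of $\mathcal X$* is the class of a module in $\mathcal X$. By semicontinuity, the general module of such a class lies in $\mathcal X$.

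**Definition 2.1.** An indecomposable class of $\mathcal X$ is *injective* if $e(X,H)=0$ for each $X\in\mathcal X$ and general $H$ of that class. A band of $\mathcal X$ is *isolated* if $e(H,X)=0$ for each $X\in\mathcal X$ and general $H$.

Any two injective classes are compatible. So Lemma 1.3 gives the following.

**Lemma 2.2.** *The injective classes are linearly independent. In particular there are finitely many.*

For bands, these conditions extend from conflations to all extensions.

**Lemma 2.3.** *Let $h$ be a band of $\mathcal X$, let $X\in\mathcal X$, and let $H$ be general of class $h$. If $h$ is injective, then $\operatorname{Ext}^1_A(X,H)=0$. If $h$ is isolated, then $\operatorname{Ext}^1_A(H,X)=0$.*

*Proof.* We prove the first statement. The second is dual, with $N$ in place of $M$.

Let $B(H)\subseteq\operatorname{Hom}(M,X)$ be the space of maps along which all of $\operatorname{Ext}^1_A(X,H)$ pulls back to zero. The general dimension of $B(H_1)\cap\dots\cap B(H_a)$ is non-increasing in $a$. So for some $a$, a general tuple $(H_1,\dots,H_a,H)$ satisfies $\bigcap_iB(H_i)\subseteq B(H)$.

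Form the universal extension $0\to\bigoplus_iH_i^{r_i}\to Y\to X\to0$. Then $Y\in\mathcal X$, and the image of $\operatorname{Hom}(M,Y)$ in $\operatorname{Hom}(M,X)$ is $\bigcap_iB(H_i)$. Hence every element of $\operatorname{Ext}^1_A(X,H)$ pulls back to an element of $\mathbb E(Y,H)$, and this group vanishes for general $H$. Thus, for a general tuple,
$$\operatorname{Ext}^1_A(X,H)=\sum_i\operatorname{Hom}(H_i,H)\cdot\operatorname{Ext}^1_A(X,H_i),\qquad H_i\not\cong H.$$

Each $H_i$ is again general, so we may iterate. For every $r$ and general $H$, the space $\operatorname{Ext}^1_A(X,H)$ is then spanned by pushouts along composites of $r$ non-isomorphisms between indecomposable modules of one fixed dimension. By the Harada–Sai lemma it is zero. ∎

**Lemma 2.4.** *If a band $h$ of $\mathcal X$ is not isolated, there is a fixed $Y\in\mathcal X$ admitting a deflation $Y\to H$ for general $H$ of class $h$.*

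*Proof.* Choose $X\in\mathcal X$ with $e(H,X)\ne0$ for general $H$. Fix a general $H_0$ and a non-split conflation $0\to X\to Y\to H_0\to0$. It gives an exact sequence
$$\operatorname{Hom}(X,H_0)\to\mathbb E(H_0,H_0)\to\mathbb E(Y,H_0)\to\mathbb E(X,H_0)\to0.$$
The almost split sequence ending in $H_0$ is a pushout of our conflation. So the first map is surjective, by Lemma 1.3. Since $H_0$ is general, every $H$ in the family satisfies
$$e(Y,H_0)=e(X,H_0)\le e(X,H)\le e(Y,H).$$
Thus $\hom(Y,H)$ takes its minimum at $H_0$, and the spaces $\operatorname{Hom}(Y,H)$ form a vector bundle near $H_0$. The surjection $\hat Y\to\hat H_0$ therefore deforms to surjections $\hat Y\to\hat H$. ∎

### 2.2. The construction of an injective band

We say that $\mathcal X$ has *enough Ext-injectives* if every $Z\in\mathcal X$ admits an exact sequence $0\to Z\to I\to Z'\to0$ in $\mathcal X$ with $\operatorname{Ext}^1_A(\mathcal X,I)=0$.

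**Proposition 2.5.** *If $\mathcal X$ does not have enough Ext-injectives, then it has an injective band.*

*Proof.* Consider the following subcategories of $\operatorname{mod}E$:
$$\mathcal S_0=\{Q\mid\operatorname{Ext}^1(\hat X,Q)=0\ \text{for all }X\in\mathcal X\},\qquad\mathcal O=\{Q\mid\operatorname{Hom}(\hat X,Q)=0\ \text{for all }X\in\mathcal X\}.$$
The first is a torsion class containing $\hat N$ and $\hat W$.

Let $\mathcal T$ be the class of $E$-modules $R$, of any dimension, such that $\operatorname{Hom}(R,\mathcal O)=0$ and $\operatorname{Hom}(R,\sigma X)=0$ for all $X\in\mathcal X$. It is closed under quotients, and its finite-dimensional members lie in $\mathcal S_0$. For $\mathcal S_0\subseteq\mathcal S\subseteq\operatorname{mod}E$, put
$$\mathcal B(\mathcal S)=\{R\in\mathcal T\mid\operatorname{Hom}(\mathcal S,R)=0\}.$$
Since $\operatorname{Hom}(R,Q)=D(R\otimes_EDQ)$ for finite-dimensional $Q$, the class $\mathcal B(\mathcal S)$ is closed under products and direct limits.

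**Step one: $\mathcal B(\mathcal S_0)\ne0$.**

Suppose that $\mathcal B(\mathcal S_0)=0$, and let $Z\in\mathcal X$. Starting from $\hat Z$, form successive universal extensions by direct sums of modules $\hat X$ with $X\in\mathcal X$, and let $U$ be their union. Then $\operatorname{Ext}^1(\hat X,U)=0$ for all $X\in\mathcal X$. Also $U$ is a directed union of modules $\hat Y$, where $Z\to Y$ is an inflation with cokernel in $\mathcal X$. So $U\in\mathcal T$.

Let $tU$ be the sum of the submodules of $U$ that lie in $\mathcal S_0$. For $S\in\mathcal S_0$, any extension of $S$ by $tU$ is induced from one of these submodules. Hence $\operatorname{Hom}(\mathcal S_0,U/tU)=0$, and our assumption gives $U=tU$.

We therefore have $\hat Z\subseteq S\subseteq\hat Y$ with $S\in\mathcal S_0$ and $Y$ as above. The inclusion $\hat Z\to S$ extends to $\hat Y$. This gives an endomorphism of $\hat Y$ that fixes $\hat Z$ and factors through $S$. By Fitting's lemma, $Z$ lies in a summand $J$ of $Y$ such that $\hat J$ is a summand of $S$.

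So every $Z\in\mathcal X$ embeds, with cokernel in $\mathcal X$, in a module $J\in\mathcal X$ with $\mathbb E(\mathcal X,J)=0$. By Lemma 2.2, there are only finitely many indecomposable modules $J$ of this kind.

If such an indecomposable $J$ is not Ext-injective, take a non-split sequence $0\to J\to Y\to X\to0$ in $\mathcal X$ and embed $Y$ as above. We obtain a radical monomorphism $J\to J'$ with cokernel in $\mathcal X$ and $\mathbb E(\mathcal X,J')=0$.

Starting from an embedding of $Z$, apply this replacement repeatedly to all summands that are not Ext-injective. After $r$ steps, the component from $Z$ to such summands factors through $r$ radical maps between modules from a finite list. It is therefore zero for large $r$. Removing these summands embeds $Z$ in an Ext-injective module with cokernel in $\mathcal X$. This contradicts the hypothesis.

**Step two: a sequence of bricks.**

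There is a maximal $\mathcal S\supseteq\mathcal S_0$ with $\mathcal B(\mathcal S)\ne0$. Indeed, for a chain $(\mathcal S_i)$ and non-zero $R_i\in\mathcal B(\mathcal S_i)$, the module $\varinjlim_i\prod_{j\ge i}R_j$ is non-zero and lies in every $\mathcal B(\mathcal S_i)$. So Zorn's lemma applies.

Fix such an $\mathcal S$ and write $\mathcal B=\mathcal B(\mathcal S)$. By maximality, $\mathcal S$ consists of all finite-dimensional modules with no non-zero map to $\mathcal B$. So it is part of a torsion pair $(\mathcal S,\mathcal F)$ in $\operatorname{mod}E$, and $\mathcal F\subseteq\mathcal G$.

Fix a simple submodule $L$ of a module in $\mathcal B$. Call a finite-dimensional module $Y\supseteq L$ *good* if

- $Y/L\in\mathcal S$;
- $Y$ embeds in a module in $\mathcal B$;
- every non-zero map from $Y$ to a module in $\mathcal B$ is injective.

The module $L$ is good, and every good module is a brick in $\mathcal F$. We claim that good modules have unbounded dimension.

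Otherwise, let $Y$ be good of maximal dimension, and let $Y\subseteq R\in\mathcal B$. We first show that $R/Y\in\mathcal B$. If not, there is $Y\subsetneq Y'\subseteq R$ with $Y'/Y\in\mathcal S$. Let $Y''$ be a non-zero image of $Y'$ in a module in $\mathcal B$, of least dimension. The map $Y'\to Y''$ is non-zero on $Y$, hence injective on $Y$, and $Y''$ is good. So $Y''\cong Y$ and $Y'\cong Y\oplus Y'/Y$. This contradicts $\operatorname{Hom}(\mathcal S,R)=0$.

Adding one image of $Y$ at a time and passing to the direct limit, we see that the trace $t_1R$ of $Y$ in any $R\in\mathcal B$ is a direct sum of copies of $Y$, and that $R/t_1R\in\mathcal B$. Define $t_mR$ by $t_{m+1}R/t_mR=t_1(R/t_mR)$.

If $R\ne0$, then $t_mR\ne R$ for all $m$. Otherwise $Y$ would be a quotient of $R$ and would lie in $\mathcal S_0$. We now argue as in the passage from Prüfer modules to generic modules [Ri09]. Let $R^*=R^{\mathbb N}$. A sequence $(r_m)$ with $r_m\notin t_mR$ lies in no $t_mR^*$. Thus $R^*/\bigcup_mt_mR^*$ is a non-zero module in $\mathcal B$ receiving no non-zero map from $Y$. This contradicts the maximality of $\mathcal S$ and proves the claim.

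Choose good modules $Y_m\subseteq R_m\in\mathcal B$ with $d_m=\dim Y_m\to\infty$.

**Step three: the limit class.**

By Lemma 1.2, $Y_m=\sigma X_m$ with $X_m$ indecomposable and not in $\operatorname{add}M$. The norm of $[X_m]$ is bounded above and below by positive multiples of $d_m$. After passing to a subsequence, we have $[X_m]/d_m\to\theta\ne0$ in $K_{\mathbb R}$. We claim that
$$\hom(\hat X_m,Q)/d_m\longrightarrow f_Q(\theta)\qquad\text{for all }Q\in\operatorname{mod}E.\tag{2.1}$$

If $Q\in\mathcal S$, then $\operatorname{ext}^1(\hat X_m,Q)=\hom(Q,Y_m)=0$.

Now let $Q\in\mathcal F$. Then $\hom(Y_m,Q)\le\hom(L,Q)$, so $\operatorname{ext}^1(Q,Y_m)$ is bounded by Lemma 1.5. Since $\hat X_m$ has no projective summand, a map $\hat X_m\to Q$ that factors through a projective module has image in $\operatorname{rad}Q$. The Auslander–Reiten formula now gives
$$\hom(\hat X_m,Q)\le\operatorname{ext}^1(Q,Y_m)+\hom(\hat X_m,\operatorname{rad}Q).$$
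By induction on the Loewy length, $\hom(\hat X_m,Q)$ is bounded.

It follows that $\theta\ge0$ on $\mathcal S$ and $\theta\le0$ on $\mathcal F$. If $Q$ is arbitrary, with torsion part $Q'\in\mathcal S$, then the limit in (2.1) and $f_Q(\theta)$ both equal $\theta(Q')$. This proves (2.1).

Moreover $\operatorname{ext}^1(\hat X_m,Y_j)=\hom(Y_j,Y_m)\le\hom(L,Y_m)\le d_m$. Hence
$$-1\le\theta(Y_j)\le0\qquad\text{for all }j.\tag{2.2}$$

**Step four: rational classes near $\theta$ are sums of bands.**

Let $\Pi$ be the smallest rational subspace of $K_{\mathbb R}$ containing $\theta$. A rational linear form that vanishes at $\theta$ vanishes on $\Pi$. So each $f_Q$ agrees with a rational linear form on a neighbourhood of $\theta$ in $\Pi$. This gives the following principle.

> (P) A rational linear relation between finitely many functions $\eta\mapsto f_Q(\eta)$ and $\eta\mapsto\eta(Q)$ holds at $\theta$ if and only if it holds at all rational points of $\Pi$ near $\theta$.

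Since $\hat N\in\mathcal S$, we have $f_{\hat N}(\theta)=\theta(\hat N)$. By (P) and Lemma 1.4, every rational $\eta\in\Pi$ near $\theta$ has an effective multiple. All conditions below are invariant under positive scaling, so we treat such $\eta$ as effective.

Define $s(\eta)\in K_0(\operatorname{mod}E)_{\mathbb R}$ by
$$[M'](s(\eta))=f_{\hat M'}(\eta)-\eta(\hat M'),$$
where $M'$ runs through the indecomposable summands of $M$. If $Z$ is general of class $\eta$, then $s(\eta)$ is the dimension vector of $\sigma Z$. For a general pair $Z,Z'$ of class $\eta$ we have $e(Z,Z')=0$, so Lemma 1.2 gives
$$q(\eta):=-\eta(s(\eta))=\hom(\sigma Z,\sigma Z')\ge0.$$

By (2.1), $s(\theta)$ is the limit of the dimension vectors of the $Y_m$ divided by $d_m$. Hence $q(\theta)=0$ by (2.2). Near $\theta$ in $\Pi$, the function $q$ is a non-negative rational quadratic form. So $\theta$ lies in the radical of this form. The radical is a rational subspace, hence all of $\Pi$. Thus $q=0$ near $\theta$.

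Consequently, for rational $\eta$ near $\theta$, every rigid summand of the general module $Z$ lies in $\operatorname{add}M$. The multiplicity of an indecomposable $M'\in\operatorname{add}M$ in $Z$ is $f_{\hat M'}(\eta)-f_{\operatorname{rad}\hat M'}(\eta)$. By (2.1) this function vanishes at $\theta$, and by (P) it vanishes near $\theta$. So $\eta$ is a sum of bands, and $\tau Z\cong Z$.

By Lemma 1.2(3), we now have $f_{\hat X}-f_{\hat M_0}+f_{\hat M_1}=f_{\sigma X}$ at these classes $\eta$, and hence at $\theta$. Applying (2.1) and Lemma 1.2(3) to $X_m$ gives
$$\hom(Y_m,G)/d_m\longrightarrow f_G(\theta)\qquad\text{for all }G\in\mathcal G.\tag{2.3}$$

**Step five: almost all maps from $Y_m$ extend to $R_m$.**

We claim that, for $G\in\mathcal G$,
$$\dim\operatorname{Coker}\big(\operatorname{Hom}(R_m,G)\to\operatorname{Hom}(Y_m,G)\big)=o(d_m).\tag{2.4}$$
Write $G=\sigma X$. By Lemma 1.2(1), we must bound the kernel of $\operatorname{Ext}^1(\hat X,Y_m)\to\operatorname{Ext}^1(\hat X,R_m)$.

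Choose $\varepsilon>0$ below all positive values of $\theta$ on modules of dimension at most $\dim\hat X$. If $R_m/Y_m$ has a submodule of dimension at most $\dim\hat X$ on which $\theta$ is positive, replace $Y_m$ by its preimage, and repeat. Each step increases the value of $\theta$ by at least $\varepsilon$. This value starts at $-1$ or above, by (2.2). It stays non-positive, because finite-dimensional submodules of $R_m$ lie in $\mathcal F$. So the process stops at a module $Y_m^+$, with $\dim Y_m^+/Y_m$ bounded independently of $m$.

Let $Q$ be the largest quotient of $\hat X$ in the torsion-free class $\{Q'\mid f_{Q'}(\theta)=0\}$. Every map $\hat X\to R_m/Y_m^+$ factors through $Q$. So the kernel of $\operatorname{Ext}^1(\hat X,Y_m^+)\to\operatorname{Ext}^1(\hat X,R_m)$ lies in the image of $\operatorname{Ext}^1(Q,Y_m^+)$. By (2.1),
$$\operatorname{ext}^1(Q,Y_m^+)\le\operatorname{ext}^1(Q,Y_m)+O(1)\le\hom(\hat X_m,Q)+O(1)=o(d_m).$$
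The kernel of $\operatorname{Ext}^1(\hat X,Y_m)\to\operatorname{Ext}^1(\hat X,Y_m^+)$ has bounded dimension. This proves (2.4).

Since $R_m\in\mathcal T$, formulas (2.3) and (2.4) give
$$f_{\sigma X}(\theta)=0\qquad\text{for all }X\in\mathcal X.\tag{2.5}$$

**Step six: $f_Q(\theta)=0$ for all $Q\in\mathcal O$.**

The class $\mathcal O$ is closed under submodules. If the assertion fails, take $Q\in\mathcal O$ of least dimension with $\theta(Q)>0$. Then $\theta$ is positive on every non-zero quotient of $Q$.

We construct $\pi:G\to Q$ with $G\in\mathcal G$ through which all maps $\hat X_m\to Q$ factor, for large $m$. If $Q\in\mathcal G$, take $G=Q$.

Otherwise, choose an indecomposable summand $J$ of $N$ and a non-zero map $p:\hat J\to Q$ that annihilates all radical maps from $\operatorname{add}N$ to $J$. The image of $p$ lies in $\mathcal S_0$, so its cokernel lies in $\mathcal O$. By minimality, $p$ is surjective.

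Since $Q\in\mathcal O$ and $\hat J\in\mathcal S_0$, we have $\operatorname{Ker}p\in\mathcal S_0$. Hence every map $\hat X_m\to Q$ lifts to $\hat J$. For large $m$, the lift factors through the right almost split map $B\to J$ in $\operatorname{mod}A$. Let $G$ be the quotient of $\hat B$ by the trace of $\hat N$. It lies in $\mathcal G$ because $\mathbb E(N,N)=0$. By the choice of $p$, the map $\hat B\to Q$ factors through $G$. This gives $\pi$.

By (2.1), $f_G(\theta)-f_{\operatorname{Ker}\pi}(\theta)=f_Q(\theta)>0$. By (2.3) and (2.4), for large $m$ some map $R_m\to G$ does not land in $\operatorname{Ker}\pi$. So $\operatorname{Hom}(R_m,Q)\ne0$, contradicting $R_m\in\mathcal T$.

**Step seven: conclusion.**

Consider the $E$-module $F=\operatorname{Ext}^1_A(M,W)$. An exact sequence $0\to W\to I\to W'\to0$ with $I$ injective gives an exact sequence
$$0\to\hat W\to\hat I\to\hat W'\to F\to0.$$
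For $X\in\mathcal X$, a map $\hat X\to F$ lifts to $\hat W'$ because $\mathbb E(X,I)=0$. It then lifts to $\hat I$ because $\operatorname{Ext}^1_A(X,W)=0$. So $F\in\mathcal O$, and $f_F(\theta)=0$. Also $f_{\hat W}(\theta)=\theta(\hat W)$, since $\hat W\in\mathcal S$.

By (P), the general module $Z$ of a rational class in $\Pi$ near $\theta$ satisfies $\operatorname{Hom}(\hat Z,F)=0$ and $\mathbb E(Z,W)=0$. Pullback defines a map $\operatorname{Ext}^1_A(Z,W)\to\operatorname{Hom}(\hat Z,F)$ with kernel $\mathbb E(Z,W)$. Hence $Z\in\mathcal X$.

Choose a basis $\eta_1,\dots,\eta_r$ of $\Pi$ consisting of such classes, with $\theta$ in the interior of their cone. Choose $Z_i\in\mathcal X$ of class $\eta_i$. By (2.5) and (P), each $f_{\sigma Z_i}$ vanishes near $\theta$ in $\Pi$. So $e(Z_i,Z)=0$ for the general module $Z$ of any rational class sufficiently near $\theta$. Every such class has a multiple represented by a direct sum of copies of the $Z_i$. Therefore any two rational classes sufficiently near $\theta$ are compatible.

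Choose the basis again, now with the $\eta_i$ pairwise compatible. By Lemma 1.4, *every* $f_Q$ is then linear on their cone. For $X\in\mathcal X$, the function $f_{\sigma X}$ is non-negative and vanishes at the interior point $\theta$. So it vanishes at $\eta_1$. Thus $e(X,Z)=0$ for general $Z$ of class $\eta_1$, and every band in the canonical decomposition of $\eta_1$ is injective. ∎

### 2.3. The radical of the Euler form

From now on, $T$ is a pre-tilting module, $d=\operatorname{pd}T$, and
$$\mathcal X=\{X\in\operatorname{mod}A\mid\operatorname{pd}X\le d,\ \operatorname{Ext}_A^{>0}(X,T)=0\}.$$
This is the subcategory of 2.1 for $W=\Omega^{-d}(A/\operatorname{rad}A)\oplus\bigoplus_{0\le i<d}\Omega^{-i}T$. It contains $A$ and $T$, and it is closed under kernels of surjections.

We use three subspaces of $K_{\mathbb Q}$:

- $V$, spanned by the classes of $\mathcal X$;
- $V_P$, spanned by the classes of the projective $A$-modules;
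- $V_0$, spanned by the elements $[X_2]-[X_1]+[X_0]$ for all exact sequences $0\to X_2\to X_1\to X_0\to0$ in $\mathcal X$, whether or not they are conflations.

For $X\in\mathcal X$, let $\gamma(X)\in K_0(\operatorname{proj}A)$ be the class of a finite projective resolution. It is locally constant in families of modules in $\mathcal X$. Indeed, such a family is locally resolved by fixed projectives in the first $d$ steps, and the $d$-th syzygies form a locally constant family of projectives.

So $\gamma(X)$ depends only on $[X]$, and we obtain a linear map $\gamma:V\to K_0(\operatorname{proj}A)_{\mathbb Q}$. It kills $V_0$ and is bijective on $V_P$. Projective resolutions show that $V=V_0+V_P$. Hence
$$V=V_0\oplus V_P,\qquad V_0=\operatorname{Ker}\gamma.$$

Each isolated band gives an element of the right radical of $\chi$ on $V_0$. For a class $h$ of $\mathcal X$, write $\operatorname{pd}h$ for the projective dimension of its general module.

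**Lemma 2.6.** *Let $h$ be an isolated band. Then $h$ is injective. Moreover there are an injective module $I\in\mathcal X$ and a class $h'$ of $\mathcal X$ with the following properties.*

1. *The element $\delta_h=h-[I]+h'$ lies in $V_0$, and $\chi(V,\delta_h)=0$.*
2. *All canonical summands of $h'$ are injective classes, and $\operatorname{pd}h'<\operatorname{pd}h$.*
3. *At least one canonical summand of $h'$ is a band.*

*Proof.* Fix $X\in\mathcal X$ and let $H$ be general of class $h$. By Lemma 2.3, $\operatorname{Ext}^1_A(H,-)$ vanishes on $A$, $X$ and $\Omega X$. The last vanishing gives $\underline{\operatorname{Hom}}(H,X)=0$. Since $\tau H\cong H$, we get $\operatorname{Ext}^1_A(X,H)=0$. So $h$ is injective.

Let $P_2\to P_1\to P_0$ begin a minimal projective resolution of $H$, and put $H'=\Omega H$. Since $\operatorname{Ext}^1_A(H,A)=0$, the inclusion $H'\to P_0$ is a minimal left $\operatorname{add}A$-approximation. Hence $H'$ is indecomposable and determines $H$. By Theorem 1.1(1), $\tau H'\cong H'$ for general $H$.

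The same vanishing shows that $\nu P_2\to\nu P_1\to\nu P_0$ is exact. Its first map has kernel $\tau H'$ and image $\tau H$. So there is an exact sequence
$$0\to H'\to I\to H\to0,\qquad I=\nu P_2.$$
In particular $I\in\mathcal X$. The module $I$ and the class $h'=[H']$ are constant for general $H$.

Since $\operatorname{Ext}^1_A(H,X)=0$, every map $X\to H\cong\tau H$ factors through an injective module $\nu P$. A map $\nu P\to\tau H\subseteq\nu P_1$ comes from a map $P\to P_1$ whose composite with $P_1\to P_0$ is zero. It therefore lifts to $\nu P_2$. So $\operatorname{Hom}(X,-)$ is exact on the displayed sequence, and $\operatorname{Ext}^1_A(X,H')=0$. This proves (1), and (2) follows by semicontinuity.

Suppose that (3) fails. Then the general module of class $h'$ is a fixed module $J$ with $e(J,J)=0$. By (2), $e(H',J)=0$, and by the previous paragraph $e(J,H')=0$ for general $H$.

The module $\hat H'$ is not generated by $\hat J$. Otherwise $e(H',H')=0$, which would force $H'\cong J$. So the quotient of $\hat H'$ by the trace of $\hat J$ is a non-zero object of the perpendicular category
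$$\hat J^\perp=\{Q\mid\operatorname{Hom}(\hat J,Q)=0=\operatorname{Ext}^1(\hat J,Q)\}.$$
As $\hat J$ is rigid of projective dimension at most one, this is the module category of a finite-dimensional algebra [GL91]. It has finitely many simple objects, so one of them, say $S$, is a quotient of $\hat H'$ for general $H$.

Take a general pair $H_1,H$. Since $h'(S)=[J](S)=0$ and $\operatorname{Hom}(\hat H_1',S)\ne0$, we have $\operatorname{Ext}^1(\hat H_1',S)\ne0$. Hence $e(H_1',H')\ne0$. This contradicts the vanishing of $\operatorname{Ext}^1_A(X,H')$ for $X=H_1'$. ∎

To bound the left radical, let $\mathcal D\subseteq\operatorname{mod}E$ be the full subcategory of modules
$$\Delta=\operatorname{Coker}(\hat X_1\to\hat X_0),\qquad X_1\to X_0\text{ a surjection in }\mathcal X.$$
For $w\in V$, we have $\chi(w,V_0)=0$ if and only if $w(\Delta)=0$ for all $\Delta\in\mathcal D$. For $Z\in\mathcal X$ with projective cover $P\to Z$, put $\underline Z=\operatorname{Coker}(\hat P\to\hat Z)\in\mathcal D$.

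**Lemma 2.7.**

1. *$\mathcal D$ is closed under finite direct sums, kernels and cokernels.*
2. *Every map $\hat Z\to\Delta$ with $Z\in\mathcal X$ and $\Delta\in\mathcal D$ factors through $\underline Z$. The functor $Z\mapsto\underline Z$ is full.*
3. *If $\Delta\in\mathcal D$ and $H$ is general in an isolated band, then $\operatorname{Hom}(\hat H,\Delta)=0=\operatorname{Ext}^1(\hat H,\Delta)$.*

*Proof.* Write $\Delta$ as above, and let $B$ be the image of $\hat X_1$ in $\hat X_0$.

(1) Let $\varphi:\hat X\to\Delta$ with $X\in\mathcal X$. The map $\mathbb E(X,X_1)\to\operatorname{Ext}^1(\hat X,B)$ is surjective. So there are a conflation $0\to X_1\to Y\to X\to0$ and a map $Y\to X_0$ that extends $X_1\to X_0$ and lifts $\varphi$. Then $\operatorname{Coker}\varphi=\operatorname{Coker}(\hat Y\to\hat X_0)$ lies in $\mathcal D$.

The kernel $Y'$ of $Y\to X_0$ lies in $\mathcal X$ and maps onto $X$. Moreover $\operatorname{Im}\varphi=\operatorname{Coker}(\hat Y'\to\hat X)$, so $\operatorname{Im}\varphi\in\mathcal D$.

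Now let $\Delta'\to\Delta$ be a map in $\mathcal D$, and let $\varphi$ be its composite with a surjection $\hat X\to\Delta'$. Its cokernel is $\operatorname{Coker}\varphi$, and its kernel is the image of $\hat Y'\to\Delta'$. Both lie in $\mathcal D$.

(2) The first statement holds because $\operatorname{Hom}(\hat A,\Delta)=0$. For the second, let $P'\to Z'$ be a projective cover. The obstruction to lifting a map $\hat Z\to\underline{Z'}$ to $\hat Z'$ lies in a quotient of $\mathbb E(Z,P')$, which is zero.

(3) For general $H$, the groups $\operatorname{Ext}^1(\hat H,\Delta)$ and $\operatorname{Ext}^1(\hat H,B)$ vanish, being quotients of $\mathbb E(H,X_0)$ and $\mathbb E(H,X_1)$. So a map $\hat H\to\Delta$ lifts to $X_0$. By Lemma 2.3, applied to the kernel of $X_1\to X_0$, it lifts further to $X_1$. Hence it is zero. ∎

**Lemma 2.8.** *If $w\in V$ and $\chi(w,V_0)=0$, then $w$ lies in the span of $V_P$ and the isolated bands.*

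*Proof.* After scaling, $w=\theta-\theta'$ for classes $\theta,\theta'$ of $\mathcal X$. Write a general module of class $\theta$ or $\theta'$ as $Z=Z^\circ\oplus Z^{\rm iso}$, where $Z^{\rm iso}$ collects the summands from isolated bands. By Lemma 2.4, there is a fixed $Y\in\mathcal X$ with a deflation onto each such $Z^\circ$.

Let $\langle\underline Y\rangle$ be the category of subquotients, in the abelian category $\mathcal D$, of direct sums of copies of $\underline Y$. It contains all the modules $\underline{Z^\circ}$. The forgetful functor to vector spaces is exact and faithful. By [DM82, Lemma 2.13], there is therefore a finite-dimensional algebra $\Gamma$ with a homomorphism $E\to\Gamma$ such that restriction identifies $\operatorname{mod}\Gamma$ with $\langle\underline Y\rangle$.

Apply Lemma 2.7(2), and apply Lemma 2.7(3) to an injective cogenerator of $\operatorname{mod}\Gamma$. For general $Z$ this gives
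$$\hat Z\otimes_E\Gamma=\underline{Z^\circ},$$
and the canonical map $\hat Z\to\hat Z\otimes_E\Gamma$ is surjective.

Tensor the presentations (1.1) with $\Gamma$. Since $\theta$ and $\theta'$ agree on all simple $\Gamma$-modules, the resulting presentations have the same class in $K_0(\operatorname{proj}\Gamma)$. After adding identity maps, we may regard both as points of one space $\operatorname{Hom}_\Gamma(Q_1,Q_0)$. For the class $\theta$, consider the morphism
$$\operatorname{Aut}Q_1\times\operatorname{Aut}Q_0\times\operatorname{Hom}(M_1,M_0)\longrightarrow\operatorname{Hom}_\Gamma(Q_1,Q_0).$$
The normal space to the orbit of the presentation coming from $Z$ is a quotient of $\operatorname{Hom}_E(\hat M_1,\hat Z\otimes_E\Gamma)$. The space $\operatorname{Hom}(M_1,M_0)$ maps onto it, because $\hat M_0\to\hat Z\otimes_E\Gamma$ is surjective. So the morphism has surjective differential at a general point, and is dominant.

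The same holds for $\theta'$. Two dense constructible sets meet, so there are general modules $Z$ and $Z'$ of classes $\theta$ and $\theta'$ with
$$\underline{Z^\circ}\cong\underline{Z'^\circ}.$$

The functor $X\mapsto\underline X$ is full. Hence the indecomposable summands $X$ with $\underline X\ne0$ are the same in $Z^\circ$ and $Z'^\circ$, with multiplicities. If $\underline X=0$, then the projective cover $P\to X$ is a deflation. In that case $\Omega X\in\operatorname{add}M\cap\mathcal X$ and $[X]=[P]-[\Omega X]$.

Thus, modulo $V_P$ and the isolated bands, $w=\sum_ic_i[M^{(i)}]$, where the $M^{(i)}$ are the non-projective indecomposable modules in $\operatorname{add}M\cap\mathcal X$. By Lemma 2.7(3), this sum vanishes on $\mathcal D$.

A basis of the radical maps to $M^{(i)}$ from the indecomposable modules in $\operatorname{add}M\cap\mathcal X$ defines a surjection $X_1\to M^{(i)}$. The associated $\Delta_i\in\mathcal D$ satisfies $[M^{(j)}](\Delta_i)=\delta_{ij}$. So all $c_i$ are zero. ∎

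**Proposition 2.9.** *The classes of the non-isomorphic indecomposable summands of $T$, together with the injective bands that are not isolated, have linearly independent images under $\gamma$.*

*Proof.* Let $r$ be the number of isolated bands. It is finite by Lemmas 2.2 and 2.6. Since $V_0\cap V_P=0$, Lemma 2.8 shows that the left radical of $\chi|_{V_0}$ has dimension at most $r$. So the right radical also has dimension at most $r$.

By Lemma 2.6, the $r$ elements $\delta_h$ lie in the right radical and in the span of the injective classes. The injective classes form a basis of this span. In a non-trivial combination $\sum a_h\delta_h$, choose $h$ with $a_h\ne0$ and $\operatorname{pd}h$ maximal. By Lemma 2.6(2), the coefficient of $h$ in this combination is $a_h$. So the $\delta_h$ form a basis of the right radical, and *every non-zero element of the right radical has a non-zero coefficient at an isolated band*.

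Now let $v$ be a combination of the classes in the statement with $\gamma(v)=0$, so that $v\in V_0$. The summands of $T$ are Ext-injective in $\mathcal X$. By Lemma 2.3, the general module $H$ of an injective band satisfies $\operatorname{Ext}^1_A(-,H)=0$ on the terms of any given exact sequence in $\mathcal X$. Hence $\chi(V_0,v)=0$, and $v$ lies in the right radical.

But $v$ is a combination of injective classes none of which is an isolated band. So $v=0$, and its coefficients vanish by Lemma 2.2. ∎

### 2.4. Pre-tilting modules of full rank are tilting

**Theorem 2.10.** *Let $A$ be a tame algebra of rank $n$, and let $T$ be a pre-tilting module with non-isomorphic indecomposable summands $T_1,\dots,T_m$.*

1. *The classes $\gamma(T_1),\dots,\gamma(T_m)$ are linearly independent, so $m\le n$.*
2. *If $T$ is not partial-tilting, there is a band such that a general pair $H,H'$ of its modules satisfies*
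$$\tau H\cong H,\qquad\operatorname{pd}H\le\operatorname{pd}T,\qquad\operatorname{Ext}^{>0}_A(T\oplus H',T\oplus H)=0,$$
*and such that $\gamma(T_1),\dots,\gamma(T_m),\gamma(H)$ are linearly independent.*
3. *If $m=n$, then $T$ is tilting.*

*Proof.* Part (1) is contained in Proposition 2.9.

For (2), suppose first that $\mathcal X$ has enough Ext-injectives. We use the standard argument of [AR91]. Construct an exact sequence
$$0\to A\to I^0\to\dots\to I^{d-1}\to I^d\to0$$
in $\mathcal X$ with $I^0,\dots,I^{d-1}$ Ext-injective. Since $\mathcal X$ is closed under syzygies, an Ext-injective module $I$ satisfies $\operatorname{Ext}^{>0}_A(\mathcal X,I)=0$. So for $X\in\mathcal X$,
$$\operatorname{Ext}^1_A(X,I^d)=\operatorname{Ext}^{d+1}_A(X,A)=0.$$
Hence $T\oplus I^0\oplus\dots\oplus I^d$ is a tilting module.

If $T$ is not partial-tilting, Proposition 2.5 therefore gives an injective band. Choose one of least projective dimension. By Lemma 2.6(2) and (3), it is not isolated, so Proposition 2.9 gives the linear independence. The required vanishing follows from $H'\in\mathcal X$ and from Lemma 2.3, applied to $T\oplus H'$ and its finitely many syzygies.

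For (3), part (2) shows that $T$ is a summand of a tilting module. That module has exactly $n$ non-isomorphic indecomposable summands [M86], so $T$ is itself tilting. ∎

Recall that an algebra is *derived tame* if its bounded derived category has tame representation type. Such algebras are tame, and they include the gentle and skew-gentle algebras.

**Corollary 2.11.** *Let $A$ be tame, and let $T$ be an almost-tilting module that is not partial-tilting. Then the modules $H$ in Theorem 2.10(2) have projective dimension at least two. Consequently, every almost-tilting module over a derived tame algebra is partial-tilting.*

*Proof.* Suppose that $\operatorname{pd}H\le1$. Then for every module $X$,
$$\operatorname{Hom}(X,H)=\operatorname{Hom}(X,\tau H)\cong D\operatorname{Ext}^1_A(H,X).$$
So $\operatorname{Ext}^i_A(T\oplus H',H)=0$ for all $i\ge0$ and a general pair $H,H'$. The linear form $[P]\mapsto\hom(P,H)$ on $K_0(\operatorname{proj}A)$ therefore vanishes on the $n$ independent classes $\gamma(T_1),\dots,\gamma(T_{n-1}),\gamma(H')$. But its value on $A$ is $\dim H\ne0$, a contradiction.

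Now let $A$ be derived tame. By Bautista [Ba07], all but finitely many indecomposable complexes $X$ with given cohomology dimensions are perfect and have an Auslander–Reiten triangle $X\to Y\to X\to X[1]$. For general $H$ this means that $H\otimes_A^{\mathbf L}DA\cong H[1]$. Thus $\operatorname{Ext}^i_A(H,A)=0$ for $i\ne1$. Since $H$ has finite projective dimension, $\operatorname{pd}H=1$, and the first part applies. ∎

**Remark 2.12.** For derived tame algebras the range is optimal. A pre-tilting module with at least $n-1$ summands is partial-tilting, while [C24] gives gentle counterexamples for every $1\le m\le n-2$.
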